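\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem }}
\newcommand{\bp}{\begin{thr} {\bf Proposition }}
\newcommand{\bc}{\begin{thr} {\bf Corollary }}
\newcommand{\blem}{\begin{thr} {\bf Lemma }}
\newcommand{\bd}{\begin{thr} {\bf Definition }}
\newcommand{\bex}{\begin{thr} {\bf Example }\rm}
\newcommand{\et}{\end{thr}}

\begin{document}

\begin{center}
{\bf\Large Invariant Generalized Functions and\\[1mm]
Averaging over Reductive Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

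{\small\noindent{\bf Abstract.}
We prove that a real algebraic group is reductive if and only if, on each of its representations, every invariant Colombeau generalized function has a representative consisting of invariant smooth functions. The main step is a theorem of classical analysis: a real reductive group, compact or not, has a Reynolds operator on smooth functions. This is a continuous projection onto the smooth invariants which is linear over them, and the amount by which it changes a function is bounded by that function's failure to be invariant. In particular, the system of infinitesimal generators has closed range in $\Ci$. As an application, Lorentz invariant generalized functions of any number of vectors are generalized functions of the scalar products, and symmetry reduction of wave equations with singular terms is valid across the light cone.}

\section{Introduction}

Meth\'ee \cite{Me} and Tengstrand \cite{T} described the distributions invariant under an indefinite orthogonal group, and Berest and Ibragimov (see \cite{Be}) made invariance a general method for computing fundamental solutions. Kunzinger and Oberguggenberger \cite{KO} extended group analysis to nonlinear equations with singular terms by working in Colombeau algebras. Their paper and its sequel \cite{DKP} give conditions under which a group maps generalized solutions to generalized solutions.

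The principal use of a symmetry group, however, is to find the solutions that it fixes by reducing the number of variables. Here a basic difficulty appears. A generalized function is a class of nets $(u_\eps)$ of smooth functions. It is invariant if $u_\eps\circ g-u_\eps$ is negligible for each $g$, and this does not require any $u_\eps$ to be invariant. Classical invariant theory applies only if the class contains an \emph{invariant representative}, that is, a net of invariant functions.

The study of invariant generalized functions was begun by Oberguggenberger (see \cite{GKOS,O}) and continued in \cite{KK1,KK2,PSV,V}. These papers relate invariance under classical transformations, under generalized transformations and under the infinitesimal generators. Vernaeve \cite{V} does so for orthogonal groups of any signature. Invariant representatives are available when one can restrict to a cross section or integrate over the group, as for translations and rotations. Neither method applies to the Lorentz group near the light cone, where the orbits are not closed and the action is not proper. We know of no general result for such actions.

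We shall prove that invariant representatives exist for all real reductive groups, acting linearly or on smooth affine varieties, and that this property characterizes reductive groups (Theorems \ref{reps} and \ref{char}). The characterization parallels the theorems of Hilbert, Nagata and Popov on finite generation of invariants (see \cite{P}). The positive part rests on a substitute for Haar integration (Theorem \ref{main}). We construct a continuous linear map $R$ from smooth functions to smooth invariant functions, of the form
\[
Ru(x)=\sum_i c_i\,u(x_i),\qquad x_i\in\overline{Gx},\quad \sum_i c_i=1,
\]
such that every seminorm of $u-Ru$ is bounded by seminorms of $u\circ g-u$, with $g$ in a compact set. The sum is finite for each $x$.

The closest classical results are the theorems of Schwarz \cite{S} and Mather \cite{Ma} for compact groups, and of Luna \cite{L3} and Bierstone and Schwarz \cite{BS} for reductive groups. They describe functions that are exactly invariant, whereas we need to estimate the distance from an arbitrary function to the invariant ones. From Schwarz and Luna we take the scheme of induction over slices, with separate treatment of the Taylor polynomial and the remainder. Our use of signed weights with vanishing moments is modelled on Seeley's extension operator \cite{Se} and on Colombeau's mollifiers.

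Section \ref{colombeau} expresses invariance in Colombeau algebras in terms of seminorms. Section \ref{averaging} deals with smooth functions only and contains the construction of $R$. Section \ref{invariant} applies it to generalized functions, gives a counterexample for every nonreductive group, and ends with symmetry reduction.

We use the following terminology. An \emph{algebraic group} is an open subgroup $G$ of the group of real points of a linear algebraic group $\mathbf G$ over $\R$. It has finitely many components. It is \emph{reductive} if $\mathbf G$ has trivial unipotent radical. Examples are $GL_n(\R)$, $SL_n(\R)$, $Sp_{2n}(\R)$, $O(p,q)$, their identity components, and all compact Lie groups. A \emph{representation} of $G$ is a finite dimensional real representation that comes from a rational representation of $\mathbf G$. For reductive $G$ all representations are completely reducible. An \emph{affine $G$-manifold} is the set of real points of a smooth affine $\mathbf G$-variety over $\R$. It embeds equivariantly as a closed submanifold of a representation.

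Elements of the Lie algebra $\g$ are identified with the vector fields they induce, and $X_1,\dots,X_s$ is a basis of $\g$. A superscript $G$ denotes invariant elements. All functions are real valued.

\section{Invariance in Colombeau algebras}\label{colombeau}

Let $M$ be a manifold. The letter $\nu$ will denote continuous seminorms on the Fr\'echet space $\Ci(M)$. A net $(u_\eps)_{0<\eps\le1}$ in $\Ci(M)$ is \emph{moderate} if for every $\nu$ there is $N$ with $\nu(u_\eps)=O(\eps^{-N})$ as $\eps\to0$. It is \emph{negligible} if $\nu(u_\eps)=O(\eps^N)$ for all $\nu$ and $N$. The special Colombeau algebra $\G(M)$ is the quotient of the moderate nets by the negligible ones (see \cite{GKOS}).

On a Euclidean space $V$ we write
\[
|u|_l(x)=\max_{k\le l}\|d^ku(x)\|,\qquad
\|u\|_{l,b}=\sup_{|x|\le b}|u|_l(x).
\]
The tempered algebra $\G_\tau(V)$ is formed from nets of functions all of whose derivatives grow at most polynomially. Such a net is moderate if for every $l$ there is $m$ with $\sup_{b\ge1}b^{-m}\|u_\eps\|_{l,b}=O(\eps^{-m})$. It is negligible if for every $l$ there is $m$ such that this supremum is $O(\eps^N)$ for all $N$.

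In the rest of this section $G$ is any Lie group acting smoothly on $M$.

\bd
A defect seminorm is a seminorm of the form
\[
\delta(u)=\sup_{g\in Q}\nu(u\circ g-u),\qquad Q\subseteq G\ \text{compact}.
\]
A linear map $T$ from $\Ci(M)$ to a Fr\'echet space is controlled if every continuous seminorm of $Tu$ is bounded by a defect seminorm of $u$.
\et

Defect seminorms are continuous, and the sum of two of them is bounded by a third. Thus controlled maps are continuous, form a vector space, and vanish on $\Ci(M)^G$.

\blem\label{inf}
For $X\in\g$ the map $u\mapsto Xu$ is controlled. If $G$ is connected, every defect seminorm is bounded by a seminorm $\sum_i\nu(X_iu)$.
\et

\pr Put $e_t=u\circ\exp(tX)-u$, so that $\partial_te_t=Xe_t+Xu$. If $\chi\in\mathcal D(\R)$ has integral one, then
\[
Xu=-\int\bigl(\chi'(t)e_t+\chi(t)Xe_t\bigr)\,dt .
\]
This proves the first assertion. For the second, write the elements of a compact set as products of a bounded number of exponentials of bounded elements of $\g$. Then use $e_1=\int_0^1(Xu)\circ\exp(tX)\,dt$ together with
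\begin{equation}\label{cocycle}
u\circ(gh)-u=(u\circ g-u)\circ h+(u\circ h-u).
\end{equation}
\ep

We call $U\in\G(M)$ \emph{invariant} if $U\circ g=U$ for all $g\in G$. The next proposition is essentially known \cite{KK1,PSV,V}. The use of Baire's theorem goes back to \cite{PSV}.

\bp\label{baire}
Let $(u_\eps)$ represent $U\in\G(M)$. Then $U$ is invariant if and only if $\delta(u_\eps)=O(\eps^N)$ for all defect seminorms $\delta$ and all $N$. For connected $G$ this is equivalent to $X_1U=\dots=X_sU=0$.
\et

\pr Let $U$ be invariant. Fix $\nu$, $N$, a compact set $Q\subseteq G$ and a compact neighborhood $B$ of the identity. The closed sets
\[
E_k=\{h\in B:\ \nu(u_\eps\circ h-u_\eps)\le\eps^N\ \text{for all }\eps\le1/k\}
\]
cover $B$, so one of them has an interior point in $G$. Finitely many translates $g_iE_k$ of this set cover $Q$. Apply (\ref{cocycle}) with $g=g_i$ and $h\in E_k$. Since $h$ stays in a compact set and each $u_\eps\circ g_i-u_\eps$ is negligible, we obtain $\sup_{g\in Q}\nu(u_\eps\circ g-u_\eps)=O(\eps^N)$. The converse is clear, and the last assertion follows from Lemma \ref{inf}.\ep

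\section{Averaging over Reductive Groups}\label{averaging}

It is convenient to define the operator we want together with its localized versions.

\bd\label{avdef}
Let $\psi\in\Ci(M)^G$. An averaging operator of weight $\psi$ is a linear map $A:\Ci(M)\to\Ci(M)^G$ with the following properties.
\begin{itemize}
\item[(i)] For each $x\in M$, the functional $u\mapsto Au(x)$ is a finite linear combination of evaluations at points of $\overline{Gx}$.
\item[(ii)] The map $u\mapsto\psi u-Au$ is controlled.
\end{itemize}
If such an operator exists, $\psi$ is called a weight. An averaging operator of weight $1$ is called a Reynolds operator.
\et

By (ii), $A$ is continuous and $Au=\psi u$ for invariant $u$. In particular, the coefficients in (i) add up to $\psi(x)$. Averaging operators can be added and can be multiplied by invariant functions, so the weights form an ideal in $\Ci(M)^G$.

\bt\label{main}
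If $G$ is reductive, every affine $G$-manifold has a Reynolds operator.
\et

\bex
The coefficients cannot in general be nonnegative. Let $t>0$ act on $\R^2$ by $(x,y)\mapsto(tx,y/t)$, and let $u=x^2+y^2$. Then $Ru(0)=0$, so $Ru$ vanishes on both axes by invariance and continuity. Nonnegative coefficients would give $Ru\ge2|xy|$, and $Ru$ would not be differentiable at $(1,0)$.
\et

Throughout this section $G$ is reductive, $V$ is a representation with a fixed Euclidean norm, and $M\subseteq V$ is an affine $G$-manifold.

\subsection{Orbit Structure}

The algebra of invariant polynomials on $V$ is generated by finitely many homogeneous polynomials $f_i$ of degrees $d_i>0$. With a common multiple $d$ of the $d_i$, set
\[
\rho=\Bigl(\sum_i f_i^{2d/d_i}\Bigr)^{1/(2d)} .
\]
If there are no nonconstant invariants, set $\rho=0$. The function $\rho$ is continuous, invariant, positively homogeneous of degree one, and smooth where it is positive. Its zero set is the \emph{null cone}.

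We use three standard facts from real invariant theory.

\begin{itemize}
\item[(A)] $\rho(x)=0$ if and only if $0\in\overline{Gx}$ (\cite{Bi}; see also \cite{RS}).
\item[(B)] Every orbit closure in $M$ contains exactly one closed orbit. The resulting quotient space $M/\!/G$ of closed orbits is Hausdorff (\cite{L2,RS}).
\item[(C)] Let $Gx\subseteq M$ be closed. Then the stabilizer $H$ of $x$ is reductive, and the normal space $N_x=T_xM/T_x(Gx)$ is a representation of $H$. There are an $H$-invariant open neighborhood $S$ of $0$ in $N_x$ and a $G$-equivariant diffeomorphism of $G\times_HS$ onto an open set $W\subseteq M$ which sends $[e,0]$ to $x$. Moreover, $W$ is the full preimage of a subset of $M/\!/G$. (This is the real form of Luna's slice theorem \cite{L1,L2,Br}.)
\end{itemize}

Fact (A) allows us to move points inward at a definite rate.

\blem\label{step}
After multiplying $\rho$ by a positive constant, there is a finite set $F\subseteq G$ with the following property. If $|x|>\rho(x)$, then $|gx|\le|x|/2$ for some $g\in F$.
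\et

\pr By (A), the open sets $\{x:|gx|<1/2\}$ cover the compact set $\{|x|=1,\ \rho(x)=0\}$. Choose a finite subcover. The part of the unit sphere left uncovered is compact, and $\rho$ is positive there. Normalize $\rho$ so that $\rho\ge1$ on that part, and use homogeneity.\ep

We keep this normalization, include the identity in $F$, and fix $a\ge0$ with $\|g\|\le2^a$ for $g\in F$. A \emph{descent} from $x$ is a sequence $x_0=x$, $x_{i+1}=g_ix_i$, with $g_i\in F$ given by Lemma \ref{step}, continued as long as $|x_i|>\rho(x)$. Thus $|x_i|\le2^{-i}|x|$. If $\rho(x)>0$, the descent ends at a point $x_k$ with
\begin{equation}\label{end}
|x_k|\le\rho(x_k)=\rho(x),\qquad 2^k\le\max\bigl(1,\,2|x|/\rho(x)\bigr).
\end{equation}
If $\rho(x)=0$ and $x\ne0$, it is infinite and tends to $0$. Consequently, for $\tau>0$,
\begin{equation}\label{ball}
\text{every orbit in }\{\rho\le\tau\}\text{ meets the ball }\{|x|\le\tau\}.
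\end{equation}
For smooth $w$ and $g\in F$, the chain rule gives
\[
|w|_l(x)\le|w\circ g-w|_l(x)+2^{al}|w|_l(gx).
\]
Iterating this over the first $k$ steps of a descent, we obtain
\begin{equation}\label{transport}
|w|_l(x)\le\sum_{i<k}2^{ail}\max_{g\in F}|w\circ g-w|_l(x_i)+2^{akl}|w|_l(x_k).
\end{equation}

\subsection{Localization}

\blem\label{slice}
Let $Gx\subseteq M$ be a closed orbit with stabilizer $H$, and suppose that the representation $N_x$ of $H$ has a Reynolds operator. Then there is a weight $\psi\ge0$ on $M$ with $\psi(x)=1$.
\et

\pr Let $R_0$ be the Reynolds operator of $N_x$, and let $\rho_0$ be the function $\rho$ belonging to $N_x$. Identify $W$ with $G\times_HS$ as in (C). Choose $\tau>0$ such that the closed ball $B$ of radius $\tau$ in $N_x$ lies in $S$. By (\ref{ball}), $\{\rho_0\le\tau\}\subseteq HB\subseteq S$.

The set $Z=\{[g,y]:\rho_0(y)\le\tau\}$ is closed in $W$. Its image in $M/\!/G$ lies in the image of $B$, which is compact. By (B) and (C), the preimage of this compact set is closed in $M$ and contained in $W$. Hence $Z$ is closed in $M$. Smooth functions on $W$ supported in $Z$ therefore extend by zero to $M$, and this extension is continuous for the $\Ci$-topologies.

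Choose smooth nonnegative functions $\theta,\theta'$ of $\rho_0$, supported in $\{\rho_0\le\tau\}$, such that $\theta=1$ where $\rho_0$ is small and $\theta'\theta=\theta$. For $u\in\Ci(M)$ define $u_0\in\Ci(N_x)$ by $u_0(y)=\theta(y)u[e,y]$, and put
\[
\psi[g,y]=\theta(y),\qquad Au[g,y]=\theta'(y)R_0u_0(y).
\]
These are well-defined invariant functions supported in $Z$. Property (i) of Definition \ref{avdef} is inherited from $R_0$. Moreover,
\[
(\psi u-Au)[g,y]=\theta(y)\bigl(u[g,y]-u[e,y]\bigr)+\theta'(y)(u_0-R_0u_0)(y).
\]
Since $G\times S\to W$ is a surjective submersion, it suffices to show that both terms define controlled maps into $\Ci(G\times S)$.

The $y$-derivatives of $u[g,y]-u[e,y]$ are derivatives of $u\circ g-u$. Its derivative along a right invariant vector field $X$ on $G$ is $(Xu)[g,y]$. So the first term is controlled, by Lemma \ref{inf}. The second is controlled because $R_0$ is a Reynolds operator and
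\[
(u_0\circ h-u_0)(y)=\theta(y)\,(u\circ h-u)[e,y]\qquad(h\in H).
\]
\ep

\blem\label{cover}
Let $0\le c_1<c_2$ and $\Sigma=\{x\in M:c_1\le\rho(x)\le c_2\}$. Suppose that $N_x$ has a Reynolds operator for every closed orbit $Gx\subseteq\Sigma$. Then every $\phi\in\Ci(M)^G$ supported in $\Sigma$ is a weight.
\et

\pr For $y\in\Sigma$, the closed orbit in $\overline{Gy}$ lies in $\Sigma$. Lemma \ref{slice} gives a nonnegative weight equal to $1$ on that orbit. It equals $1$ at $y$ as well, since continuous invariants are constant on orbit closures. A finite sum $\Psi$ of such weights is positive on the compact set $\Sigma\cap\{|y|\le c_2\}$, and hence on $\Sigma$ by (\ref{ball}). Thus $\phi=(\phi/\Psi)\Psi$ belongs to the ideal of weights.\ep

\subsection{Passage to the Null Cone}

Fix $\varphi\in\mathcal D((1/2,2))$ with $\sum_{j\in\Z}\varphi(2^jt)^2=1$ for $t>0$. We shall add up rescaled copies of an averaging operator of weight $\varphi(\rho)^2$. Their plain sum need not be smooth at the null cone. To correct this, we precede the $j$-th copy by a finite combination of group elements which averages polynomials exactly, up to a degree that grows slowly with $j$.

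\bp\label{cone}
If $\varphi(\rho)$ is a weight on $V$, then $V$ has a Reynolds operator.
\et

\pr \emph{Step 1: construction.}
Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. Fix a compact set $Q_0\subseteq G$ which contains the identity and has interior points in every component of $G$. By analyticity, the operators $p\mapsto p\circ g$ on $\mathcal P_n$ with $g\in Q_0$ have the same linear span as those with $g\in G$. Since $\mathcal P_n$ is completely reducible, this span is a semisimple algebra. It therefore contains the equivariant projection of $\mathcal P_n$ onto $\mathcal P_n^G$.

Hence there are operators on $\Ci(V)$ given by finite sums
\[
K_nu=\sum_{g\in Q_0}c_{n,g}\,u\circ g
\]
which restrict to this projection on $\mathcal P_n$. We take $K_0=\mathrm{id}$. As $K_n1=1$, the coefficients add up to one, and
\begin{equation}\label{K}
u-K_nu=\sum_g c_{n,g}\,(u-u\circ g).
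\end{equation}
Put $n(j)=0$ for $j\le0$, and let $n(j)\to\infty$ as $j\to\infty$ so slowly that
\begin{equation}\label{slow}
\sum_g|c_{n(j),g}|\le\max(1,2^j)\qquad(j\in\Z).
\end{equation}

Multiply an averaging operator of weight $\varphi(\rho)$ by $\varphi(\rho)$. This gives an averaging operator $A$ of weight $\psi=\varphi(\rho)^2$ whose values are supported in $\{1/2\le\rho\le2\}$. The dilations $D_ju(x)=u(2^{-j}x)$ commute with the action of $G$. Set
\[
\psi_j=D_j^{-1}\psi,\qquad B_j=D_j^{-1}AK_{n(j)}D_j .
\]
The functions $\psi_j$ and $B_ju$ are invariant and supported in $\{1/2\le2^j\rho\le2\}$, and $\sum_j\psi_j=1$ on $\{\rho>0\}$. Define
\begin{equation}\label{Rdef}
Ru(x)=\sum_{j\in\Z}B_ju(x)\quad\text{if }\rho(x)>0,\qquad
Ru(x)=u(0)\quad\text{if }\rho(x)=0 .
\end{equation}
Then $Ru$ is invariant. Property (i) of Definition \ref{avdef} holds by construction and by (A). It remains to prove that $Ru$ is smooth and that $u\mapsto u-Ru$ is controlled.

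\medskip\noindent\emph{Step 2: estimates at the end of a descent.}
Fix $l$ and $b$, and choose an integer
\begin{equation}\label{N}
N>(a+1)l+1 .
\end{equation}
Since $\rho$ is bounded on bounded sets, only indices $j\ge j_1$ contribute near the ball $\{|x|\le b\}$, for some $j_1\in\Z$. We consider only these indices. Constants $C$, continuous seminorms $\nu,\nu'$ and defect seminorms $\delta,\delta'$ may now change from line to line. They may depend on $l,b,N$, but not on $u$, $j$ or $x$.

Write $u=p+q+r$, where $p+q$ is the Taylor polynomial of $u$ at $0$ of degree $N-1$ and $p=K_N(p+q)$. Thus $p$ is invariant, and $K_nq=0$ for $n\ge N$. It follows that
\begin{equation}\label{poly}
B_jp=\psi_jp\quad\text{for all }j,\qquad B_jq=0\quad\text{if }n(j)\ge N.
\end{equation}
Taylor truncation commutes with $G$. Hence $q$ is the Taylor polynomial of $u-K_Nu$, and (\ref{K}) shows that $u\mapsto q$ is controlled. Likewise $r\circ g-r$ is the Taylor remainder of $u\circ g-u$. By Taylor's formula, for any given $\nu$ and $\delta$,
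\begin{equation}\label{taylor}
\nu(D_jr)\le2^{-jN}\nu'(u),\qquad \delta(D_jr)\le2^{-jN}\delta'(u).
\end{equation}
For the same reason,
\begin{equation}\label{flat}
\max_{g\in F}|r\circ g-r|_l(y)\le|y|^{N-l}\delta(u)\qquad(|y|\le b).
\end{equation}

Let $y$ satisfy $|y|\le\rho(y)$ and $1/2\le2^j\rho(y)\le2$. Then $|2^jy|\le2$, so $|D_j^{-1}h|_l(y)\le C2^{jl}\|h\|_{l,2}$ for all smooth $h$. The continuity of $A$, together with (\ref{slow}) and (\ref{taylor}), gives
\begin{equation}\label{core1}
|B_jr|_l(y)\le2^{j(l+1-N)}\nu(u).
\end{equation}
Next, we have the identity
\[
D_j(\psi_jr-B_jr)=(\psi-A)D_jr+A(\mathrm{id}-K_{n(j)})D_jr .
\]
The map $\psi-A$ is controlled, and (\ref{K}) and (\ref{slow}) apply to the second term. So the $\|\cdot\|_{l,2}$-seminorm of the right hand side is at most $2^j\delta(D_jr)$. By (\ref{taylor}),
\begin{equation}\label{core2}
|\psi_jr-B_jr|_l(y)\le2^{j(l+1-N)}\delta(u).
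\end{equation}

\medskip\noindent\emph{Step 3: smoothness.}
Let $|x|\le b$ and $1/2\le2^j\rho(x)\le2$. By (\ref{end}), a descent from $x$ ends after $k$ steps, with $2^k\le C2^j$, at a point where (\ref{core1}) holds. Since $B_jr$ is invariant, (\ref{transport}) yields
\[
\|B_jr\|_{l,b}\le2^{j((a+1)l+1-N)}\nu(u).
\]
By (\ref{N}), the series $\sum_jB_jr$ converges in $\mathcal C^l$ on the ball. By (\ref{poly}), the sum $\sum_jB_jq$ has a fixed finite number of terms there, and
\begin{equation}\label{split}
Ru=p+\sum_jB_jq+\sum_jB_jr .
\end{equation}
This identity also holds on the null cone, where both sums vanish and $p=u(0)$. As $l$ and $b$ are arbitrary, $Ru$ is smooth.

\medskip\noindent\emph{Step 4: the estimate.}
By (\ref{split}),
\[
u-Ru=\Bigl(q-\sum_jB_jq\Bigr)+w,\qquad w=r-\sum_jB_jr .
\]
The $\|\cdot\|_{l,b}$-seminorm of the bracket is at most $\nu(q)\le\delta(u)$. The function $w$ is smooth and satisfies $w\circ g-w=r\circ g-r$.

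Let $|x|\le b$ and $\rho(x)>0$, and let $x_k$ be the end of a descent from $x$. Near $x_k$ we have $w=\sum_j(\psi_jr-B_jr)$, where at most three indices contribute. Hence (\ref{core2}) gives
\[
|w|_l(x_k)\le\rho(x)^{N-l-1}\delta(u).
\]
Also $2^k\le C/\rho(x)$ by (\ref{end}). Inserting these bounds and (\ref{flat}) into (\ref{transport}), we obtain
\[
|w|_l(x)\le\delta(u)\Bigl(\sum_{i\ge0}2^{i((a+1)l-N)}+\rho(x)^{N-(a+1)l-1}\Bigr)\le\delta'(u).
\]
If $\rho$ is not identically zero, then $\{\rho>0\}$ is dense, so $\|w\|_{l,b}\le\delta'(u)$. If $\rho\equiv0$, then $w=r$ and we let $k\to\infty$ in (\ref{transport}). The last term there is $O(2^{k((a+1)l-N)})$, which tends to zero, and the same bound follows.\ep

\noindent{\bf Proof of Theorem \ref{main}.}
We first treat representations $V$, by induction on $\dim V$ and for all reductive groups at once. The case $V=0$ is trivial.

Let $Gx\subseteq V$ be a nonzero closed orbit with stabilizer $H$. The vector $x$ is not tangent to the orbit, because $Xx=x$ would imply $\exp(-tX)x\to0$. Its class in $N_x$ is therefore a nonzero $H$-fixed vector. By complete reducibility, $N_x=\R\oplus N'$, with trivial action on $\R$ and $\dim N'<\dim V$.

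By induction $N'$ has a Reynolds operator $R'$. For $u\in\Ci(N_x)$, apply $R'$ to $u(t,\cdot)$ for each $t\in\R$. Since $R'$ is linear and continuous, the result is smooth in all variables, and the operation commutes with $\partial_t$. The estimates for $R'$, applied to the functions $\partial_t^ku(t,\cdot)$, show that we have obtained a Reynolds operator on $N_x$. Lemma \ref{cover} now shows that $\varphi(\rho)$ is a weight on $V$, and Proposition \ref{cone} completes the induction.

Finally let $M$ be an affine $G$-manifold. We now know that $N_x$ has a Reynolds operator for every closed orbit $Gx$. Choose $\varphi_k\in\mathcal D(\R)$ with locally finite supports, each constant near $0$, such that $\sum_k\varphi_k^2=1$. By Lemma \ref{cover} there are averaging operators $A_k$ of weight $\varphi_k(\rho)$ on $M$. The locally finite sum $\sum_k\varphi_k(\rho)A_k$ is a Reynolds operator.\ep

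Several familiar consequences of Haar integration now hold without compactness.

\bc\label{classical}
Let $G$ be reductive and let $M$ be an affine $G$-manifold.
\begin{itemize}
\item[(i)] $\Ci(M)^G$ is a topological direct summand of $\Ci(M)$ as a module over $\Ci(M)^G$.
\item[(ii)] If $u\in\Ci(M)$ is invariant on a closed invariant set $Z$, then $u$ agrees on $Z$ with an element of $\Ci(M)^G$.
\item[(iii)] The map $u\mapsto(X_1u,\dots,X_su)$ has closed range in $\Ci(M)^s$.
\item[(iv)] Let $G$ be connected. A compactly supported distribution $T$ annihilates $\Ci(M)^G$ if and only if $T=\sum_i{}^tX_iT_i$ with compactly supported distributions $T_i$.
\end{itemize}
\et

\pr By Definition \ref{avdef}(i), $R(fu)=fRu$ for invariant $f$, and $Ru=u$ on $Z$ in the situation of (ii). This proves (i) and (ii).

For (iii) we may replace $G$ by its identity component. Lemma \ref{inf} then gives, for each $\nu$, a bound $\nu(u-Ru)\le\sum_i\nu'(X_iu)$. If $X_iu_k\to v_i$ for all $i$, then $u_k-Ru_k$ is a Cauchy sequence, and its limit $u$ satisfies $X_iu=v_i$.

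If $T$ annihilates the invariants, the same bound gives $|T(u)|=|T(u-Ru)|\le\sum_i\nu'(X_iu)$. The Hahn--Banach theorem then provides the $T_i$. The converse in (iv) is clear.\ep

For tempered generalized functions we need the dependence of the estimates on the radius.

\bp\label{growth}
Let $G$ be connected and let $R$ be the operator {\rm(\ref{Rdef})}. For every $l$ there are $m$ and $C$ such that
\[
\|u-Ru\|_{l,b}\le Cb^m\sum_i\|X_iu\|_{m,mb}\qquad(b\ge1,\ u\in\Ci(V)).
\]
\et

\pr By the proof of Lemma \ref{inf}, it suffices to obtain a bound of the form $Cb^m\sup_{g\in Q}\|u\circ g-u\|_{m,mb}$ with $Q$ compact. Given $|x|\le b$, stop a descent at the first $k$ with $|x_k|\le\max(\rho(x),4)$. Then $2^k\le b$. By (\ref{transport}) with $w=u-Ru$, it is enough to bound $|u-Ru|_l(x_k)$.

If $|x_k|\le4$, use the fact that $\mathrm{id}-R$ is controlled. Otherwise $4<|x_k|\le\rho(x_k)$. The at most three indices that contribute at $x_k$ then satisfy $j<0$, $2^{-j}\le Cb$ and $|2^jx_k|\le2$. For these indices $K_{n(j)}=\mathrm{id}$, so
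\[
|u-Ru|_l(x_k)\le\sum_j\|(\psi-A)D_ju\|_{l,2}\le\sum_j\delta(D_ju),
\]
with $\delta$ independent of $b$. The chain rule gives the required bound.\ep

\section{Invariant Generalized Functions}\label{invariant}

\subsection{Invariant Representatives}

\bt\label{reps}
Let $G$ be reductive and let $M$ be an affine $G$-manifold.
\begin{itemize}
\item[(i)] Every invariant $U\in\G(M)$ has an invariant representative.
\item[(ii)] Let $E$ be a representation, and let $U\in\G(M)\otimes E$ satisfy $U\circ g=gU$ for all $g\in G$. Then $U$ has a representative consisting of equivariant smooth maps $M\to E$.
\item[(iii)] If $G$ is connected and $M=V$ is a representation, both statements hold in $\G_\tau(V)$, with invariance and equivariance of $U$ understood infinitesimally.
\end{itemize}
\et

\pr (i) Let $(u_\eps)$ represent $U$. By Proposition \ref{baire} and Theorem \ref{main}, the net $(u_\eps-Ru_\eps)$ is negligible. Hence $(Ru_\eps)$ represents $U$.

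(ii) The generalized function $(x,\lambda)\mapsto\langle\lambda,U(x)\rangle$ on $M\times E^*$ is invariant. Take an invariant representative and differentiate it with respect to $\lambda$ at $\lambda=0$.

(iii) By Proposition \ref{growth}, all derivatives of $Ru_\eps$ grow at most polynomially, and $(u_\eps-Ru_\eps)$ is negligible in the tempered sense. The argument for (ii) is unchanged.\ep

The theorem applies to equations as well as to solutions. If $G$ acts through representations on the independent and on the dependent variables, then the jet space is again a representation. Consider a system $\Delta(x,u^{(n)})=0$ with tempered generalized $\Delta$, as in \cite[Section 4]{KO}. If $\Delta$ is infinitesimally equivariant under a connected reductive group $G$, then (iii) represents it by smooth systems $\Delta_\eps=0$, each of which has $G$ as a classical symmetry group.

We now show that no other algebraic group has these properties.

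\bt\label{char}
For an algebraic group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is reductive.
\item[(ii)] Every representation of $G$ has a Reynolds operator.
\item[(iii)] For every representation $V$, every invariant element of $\G(V)$ has an invariant representative.
\item[(iv)] For every representation $V$, the map $u\mapsto(X_1u,\dots,X_su)$ has closed range in $\Ci(V)^s$.
\end{itemize}
\et

\pr We have proved (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv). Suppose that $G$ is not reductive. We construct a representation for which both (iii) and (iv) fail.

Take a Levi decomposition $\mathbf G=\mathbf L\ltimes\mathbf U$ over $\R$, and divide by the commutator subgroup of the unipotent radical $\mathbf U$. This gives an algebraic action of $G$ by affine maps on some $\R^d$, $d\ge1$, in which the identity component of $G$ induces all translations. Let $l_g$ denote the linear part of $g$.

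Let $V$ be the space of pairs $(\Lambda,P)$, where $\Lambda$ is a real $d\times d$ matrix and
\[
P(y)=y^T\Gamma y+2\xi^Ty+c\qquad(\Gamma=\Gamma^T)
\]
is a polynomial of degree at most two on $\R^d$. The action is $g(\Lambda,P)=(l_g\Lambda,P\circ g^{-1})$. The expressions
\[
I_1=\Lambda^T\Gamma\Lambda,\qquad
I_2=(\det\Lambda)^2\det\begin{pmatrix}\Gamma&\xi\\ \xi^T&c\end{pmatrix}
\]
are invariant. So is the nonnegative polynomial
\[
f=|I_1-\mathrm{diag}(0,1,\dots,1)|^2+(I_2+1)^2,
\]
where $|\cdot|^2$ is the sum of the squares of the entries.

Put $\beta=\xi^T\Lambda e_1$ and $Y=\{f=0\}$. On $Y$ the matrix $\Lambda$ is invertible, so $\Gamma\Lambda e_1=0$. Also, on $Y$,
\[
-1=I_2=\det\begin{pmatrix}I_1&\Lambda^T\xi\\ \xi^T\Lambda&c\end{pmatrix}=-\beta^2 .
\]
An element $g$ changes $\beta$ by $(g^{-1}0)^T\Gamma\Lambda e_1$. Thus $\beta$ is invariant on $Y$ and takes only the values $\pm1$ there.

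Choose $\chi\in\mathcal D(\R)$ with $\chi(0)=1$, and a smooth function $\sigma$ equal to $\pm1$ near $\pm1$. The net
\[
u_\eps=\chi(f/\eps)\,\sigma(\beta)
\]
is moderate. The function $\sigma(\beta(gx))-\sigma(\beta(x))$ vanishes on a neighborhood of $G\times Y$ in $G\times V$. On a compact subset of $G\times V$ it therefore vanishes wherever $f$ is small enough. Hence every defect seminorm of $u_\eps$ is zero for small $\eps$. It follows that the class $U$ of $(u_\eps)$ is invariant and that $X_iu_\eps\to0$ in $\Ci(V)$.

Now consider the points
\[
x_t^\pm=\bigl(\mathrm{id},\ ty_1^2\pm2y_1+y_2^2+\dots+y_d^2\bigr)\in V .
\]
For $t\ne0$, the substitution $y_1\mapsto y_1-2/t$ takes $x_t^+$ to $x_t^-$. So every continuous function invariant under the identity component of $G$ has the same value at $x_0^+$ and $x_0^-$. But $u_\eps(x_0^\pm)=\pm1$ for all $\eps$. Hence $U$ has no invariant representative.

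Moreover, $u_\eps$ does not tend to zero modulo the common kernel of the $X_i$. By the open mapping theorem, the range in (iv) is not closed.\ep

\bex
For the additive group $G=\R$ we have $d=1$, and $\Lambda$ can be omitted. The representation on the polynomials $\gamma y^2+2\xi y+c$ preserves the Lorentzian form $\gamma c-\xi^2$. It is a one-parameter group of null rotations. Thus invariant representatives exist for the Lorentz group of $\R^{1+2}$, for its rotations and for its boosts, but not for its null rotations.
\et

\bex
Complete reducibility alone is not enough. Let $\R$ act on $\mathbb C^2$ by $(e^{it}z_1,e^{i\alpha t}z_2)$, where $\alpha$ is a Liouville number. This action is not algebraic. Choose integers $n_k$ and strictly increasing positive integers $m_k$ with $|m_k\alpha-n_k|\le m_k^{-k}$. Take $\chi\in\mathcal D((0,\infty))$ with $\chi(1)=1$, and put
\[
u_{1/m_k}=\chi(|z_1|)\chi(|z_2|)\cos(n_k\arg z_1-m_k\arg z_2),
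\]
with $u_\eps=0$ for all other $\eps$. This net is moderate, and the generator maps it to a negligible net. Its class has no invariant representative, because continuous invariants are constant on the torus $|z_1|=|z_2|=1$. A related Diophantine phenomenon appears in \cite{V}.
\et

Theorem \ref{char} concerns all representations of a group at once. We do not classify the individual representations of a nonreductive group for which invariant representatives exist. Nor do we claim the converse in $\G_\tau$: the counterexample uses the fact that negligibility in $\G$ is tested on compact sets only.

\subsection{Symmetry Reduction}

Let $G$ be reductive, and let $\pi=(f_1,\dots,f_k):V\to\R^k$ be given by homogeneous generators of the invariant polynomials. We use two classical results. By Luna \cite{L3}, every smooth function that is constant on the fibres of $\pi$ has the form $w\circ\pi$ with $w\in\Ci(\R^k)$. By Bierstone and Schwarz \cite{BS}, if $I(Y)$ is the ideal of smooth functions vanishing on a closed semialgebraic set $Y\subseteq\R^k$, then the quotient map $\Ci(\R^k)\to\Ci(\R^k)/I(Y)$ has a continuous linear right inverse.

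\bt\label{reduction}
Let $G$ be reductive, and suppose that no fibre of $\pi$ contains more than one closed orbit. Then $W\mapsto W\circ\pi$ maps $\G(\R^k)$ onto the algebra of invariant elements of $\G(V)$. Its kernel consists of the elements that have a representative vanishing on $\pi(V)$.
\et

\pr The set $\pi(V)$ is semialgebraic, and it is closed by (\ref{ball}). By (B) and the hypothesis, continuous invariants are constant on the fibres of $\pi$. Luna's theorem and the open mapping theorem therefore identify $\Ci(V)^G$ with $\Ci(\R^k)/I(\pi(V))$. Hence there is a continuous linear map $J:\Ci(V)^G\to\Ci(\R^k)$ with $(Jv)\circ\pi=v$.

If $(u_\eps)$ represents an invariant element $U$, then $(JRu_\eps)$ is moderate. By the proof of Theorem \ref{reps}, its class $W$ satisfies $W\circ\pi=U$. If $(w_\eps)$ is moderate and $(w_\eps\circ\pi)$ is negligible, then $w_\eps-J(w_\eps\circ\pi)$ is an equivalent net which vanishes on $\pi(V)$. The reverse inclusion for the kernel is clear.\ep

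\bex
Let $O(p,q)$ act on $m$-tuples of vectors $(x_1,\dots,x_m)$. The scalar products $\langle x_i,x_j\rangle$ generate the invariant polynomials. If the span of the $x_i$ is degenerate, a one-parameter subgroup contracts its radical to zero while fixing a complement of the radical in the span, so the orbit is not closed. Two tuples with nondegenerate spans and equal scalar products lie in the same orbit, by Witt's theorem. Thus Theorem \ref{reduction} applies, and every invariant generalized function has the form
\[
U=W\bigl((\langle x_i,x_j\rangle)_{i\le j}\bigr),\qquad W\in\G(\R^{m(m+1)/2}).
\]
This holds on the whole space, including all null and linearly dependent configurations.
\et

\bex
On Minkowski space $\R^{1+n}$, $n\ge1$, consider the equation
\begin{equation}\label{wave}
\Box U+h(U)=\Phi .
\end{equation}
Here $h\in\G_\tau(\R)$ may model a discontinuous nonlinearity, and $\Phi\in\G(\R^{1+n})$ is invariant under $O(1,n)$. The map $\pi(t,x)=t^2-|x|^2$ is onto $\R$. By Theorem \ref{reduction}, composition with $\pi$ is an isomorphism of $\G(\R)$ onto the algebra of invariant generalized functions.

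Write $\Phi=\Phi_0\circ\pi$. The invariant solutions $U=W\circ\pi$ of (\ref{wave}) then correspond bijectively to the solutions $W\in\G(\R)$ of
\[
4zW''+2(n+1)W'+h(W)=\Phi_0,
\]
where $z$ is the coordinate on $\R$. No invariant solution is lost on the light cone, and no matching condition has to be imposed there. For $h=0$ the reduced equation is equivalent to
\[
W'(z)=\frac14\int_0^1\tau^{(n-1)/2}\,\Phi_0(\tau z)\,d\tau .
\]
Hence for every Lorentz invariant source the linear wave equation has a Lorentz invariant generalized solution, unique up to a generalized constant.
\et

{\small
\begin{thebibliography}{99}

\bibitem{Be} Yu.~Yu.~Berest, Group analysis of linear differential equations in distributions and the construction of fundamental solutions, \emph{Differential Equations} 29 (1993), 1700--1711.

\bibitem{BS} E.~Bierstone, G.~W.~Schwarz, Continuous linear division and extension of $C^\infty$ functions, \emph{Duke Math. J.} 50 (1983), 233--271.

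\bibitem{Bi} D.~Birkes, Orbits of linear algebraic groups, \emph{Ann. of Math.} 93 (1971), 459--475.

\bibitem{Br} R.~J.~Bremigan, Quotients for algebraic group actions over non-algebraically closed fields, \emph{J. Reine Angew. Math.} 453 (1994), 21--47.

\bibitem{DKP} N.~Djapi\'c, M.~Kunzinger, S.~Pilipovi\'c, Symmetry group analysis of weak solutions, \emph{Proc. London Math. Soc.} 84 (2002), 686--710; arXiv:math/0104055.

\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer, \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer, Dordrecht, 2001.

\bibitem{KK1} S.~Konjik, M.~Kunzinger, Group invariants in algebras of generalized functions, \emph{Integral Transforms Spec. Funct.} 17 (2006), 77--84; arXiv:math/0504043.

\bibitem{KK2} S.~Konjik, M.~Kunzinger, Generalized group actions in a global setting, \emph{J. Math. Anal. Appl.} 322 (2006), 420--436; arXiv:math/0504061.

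\bibitem{KO} M.~Kunzinger, M.~Oberguggenberger, Group analysis of differential equations and generalized functions, \emph{SIAM J. Math. Anal.} 31 (2000), 1192--1213; arXiv:math/9912217.

\bibitem{L1} D.~Luna, Slices \'etales, \emph{M\'em. Soc. Math. France} 33 (1973), 81--105.

\bibitem{L2} D.~Luna, Sur certaines op\'erations diff\'erentiables des groupes de Lie, \emph{Amer. J. Math.} 97 (1975), 172--181.

\bibitem{L3} D.~Luna, Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif, \emph{Ann. Inst. Fourier} 26 (1976), 33--49.

\bibitem{Ma} J.~N.~Mather, Differentiable invariants, \emph{Topology} 16 (1977), 145--155.

\bibitem{Me} P.-D.~Meth\'ee, Sur les distributions invariantes dans le groupe des rotations de Lorentz, \emph{Comment. Math. Helv.} 28 (1954), 225--269.

\bibitem{O} M.~Oberguggenberger, Rotationally invariant Colombeau generalized functions, in: \emph{Nonlinear Algebraic Analysis and Applications}, Cambridge Scientific Publishers, 2004.

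\bibitem{PSV} S.~Pilipovi\'c, D.~Scarpal\'ezos, V.~Valmorin, Equalities in algebras of generalized functions, \emph{Forum Math.} 18 (2006), 789--801.

\bibitem{P} V.~L.~Popov, Hilbert's theorem on invariants, \emph{Soviet Math. Dokl.} 20 (1979), 1318--1322.

\bibitem{RS} R.~W.~Richardson, P.~J.~Slodowy, Minimum vectors for real reductive algebraic groups, \emph{J. London Math. Soc.} 42 (1990), 409--429.

\bibitem{S} G.~W.~Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975), 63--68.

\bibitem{Se} R.~T.~Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} 15 (1964), 625--626.

\bibitem{T} A.~Tengstrand, Distributions invariant under an orthogonal group of arbitrary signature, \emph{Math. Scand.} 8 (1960), 201--218.

\bibitem{V} H.~Vernaeve, Group invariant Colombeau generalized functions, \emph{Monatsh. Math.} 153 (2008), 165--175; arXiv:math/0512219.

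\end{thebibliography}}

\end{document}
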